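\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\mC}{\mathbb C}
\newcommand{\mN}{\mathbb N}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mU}{\mathbb U}
\newcommand{\mV}{\mathbb V}
\newcommand{\calC}{\mathcal C}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\les}{\leq_\Sigma}

\title[Projective normality of wonderful varieties]{Projective normality of wonderful varieties:\\ reductive cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

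\begin{document}

\begin{abstract}
Given a complex wonderful variety whose generic stabilizer is reductive, we study the multiplication of sections of its globally generated line bundles. We show that every ample line bundle defines a projectively normal embedding, and we determine the varieties on which the multiplication is surjective for all globally generated line bundles.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simply connected semisimple complex algebraic group, and let $X$ be a wonderful $G$-variety with open orbit $G/H$. As usual, we assume that the center of $G$ acts trivially. For two line bundles on $X$, consider the multiplication
\[
m_{\mathcal L,\mathcal L'}\colon \Gamma(X,\mathcal L)\otimes\Gamma(X,\mathcal L')\longrightarrow\Gamma(X,\mathcal L\otimes\mathcal L').
\]

For complete symmetric varieties, the question of its surjectivity goes back to Faltings \cite{Fa}. It was answered affirmatively, for all globally generated line bundles, by Kannan \cite{Ka} for adjoint groups and by Chiriv\`\i{} and Maffei \cite{CM} in general. Bravi, Gandini and Maffei \cite{BGM} posed the question for arbitrary wonderful varieties. They proved surjectivity for the model varieties of simply connected type and for the comodel varieties, and found that it fails for the model variety of $\mathrm{SO}(2m+1)$ when $m\geq4$. Further families, arising from nilpotent orbits, are treated in \cite{BCG,BG1,BG2}.

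The line bundle in that counterexample is not ample. Ample line bundles on wonderful varieties are very ample \cite[Theorem~15]{Pe}, and there remains the problem of whether the resulting embeddings are projectively normal.

Here we solve both problems when $H$ is reductive, that is, when the open orbit is affine. We prove that $m_{\mathcal L,\mathcal L'}$ is surjective whenever $\mathcal L$ and $\mathcal L'$ are globally generated and their product is ample. In particular, \emph{every ample line bundle embeds $X$ as a projectively normal variety} (Theorem~\ref{teo:ample}). Without ampleness the surjectivity fails in exactly four families (Theorem~\ref{teo:nef}). One is that of \cite{BGM}, and the other three are accounted for by the pair $(\fso_5\oplus\fso_4,\fso_4)$. Our proof uses the classification of reductive spherical subgroups, and we do not settle either problem for non-reductive $H$.

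The method of low triples of \cite{CM,BGM} reduces surjectivity to pairs of colors, so it does not apply if one such pair fails. In that situation we show that the sections missing from a product of two colors are recovered after multiplying by a suitable third color, and that such a color can be kept available throughout the induction.

In Section~\ref{s:1} we give the general reductions. In Section~\ref{s:2} we list the varieties and treat those to which the method of low triples applies directly. Sections~\ref{s:3} and~\ref{s:4} deal with the orthogonal and the symplectic families. In Section~\ref{s:5} we deduce the two theorems.

\subsection*{Notation}

Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki, with primes for a second simple factor. We write $S$ for the set of simple roots, and $\lambda^*$ for the highest weight of the dual of the simple module $V(\lambda)$.

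We denote by $\Sigma$ and $\Delta$ the sets of spherical roots and of colors of $X$, and regard $\mZ\Sigma$ as a sublattice of $\Pic(X)=\mZ\Delta$. For $E\in\mZ\Delta$ we denote by $c(D,E)$ the coefficient of the color $D$, and by $\hgt(E)$ the sum of all the coefficients. We write $E=E^+-E^-$, with $E^\pm\in\mN\Delta$ of disjoint supports. Finally, $F\les E$ means that $E-F\in\mN\Sigma$.

\section{General reductions}\label{s:1}

In this section $H$ need not be reductive. We recall some facts from \cite[Section~1]{BGM}.

A class $E\in\mZ\Delta$ is globally generated (resp.\ ample) if and only if its coefficients are non-negative (resp.\ positive). It is determined by a weight $\omega_E$ of $G$ together with a character $\xi_E$ of $H$, and $\mZ\Sigma$ is the kernel of $\xi$. Regarding sections as $H$-semiinvariant functions on $G$, we have
\[
\mC[G]^{(H)}=\bigoplus_{F\in\mN\Delta}V_F,\qquad
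\Gamma(E):=\Gamma(X,\mathcal L_E)=\bigoplus_{F\in\mN\Delta,\ F\les E}V_F,
\]
where $V_F\simeq V(\omega_F)$. All products of subspaces are taken in $\mC[G]$. Multiplying highest weight vectors gives $V_{E+F}\subset V_EV_F$. For $M=\sum m_DD\in\mN\Delta$ we set
\[
\Pi(M)=\prod_{D\in\Delta}\Gamma(D)^{m_D},\qquad\text{so that}\qquad V_M\subset\Pi(M)\subset\Gamma(M).
\]
If $\Gamma(L+N)=\Pi(L+N)$, with $L,N\in\mN\Delta$, then $m_{\mathcal L_L,\mathcal L_N}$ is surjective.

Let $h_F\in V_F^*$ be the evaluation at the identity, which is an $H$-eigenvector. Suppose that $\xi_F=\xi_{L+N}$. By \cite[Lemma~19]{CLM}, we have $V_F\subset V_LV_N$ if and only if some equivariant map $V_L^*\otimes V_N^*\to V_F^*$ is non-zero on $h_L\otimes h_N$.

If $H$ is reductive, every $F\in\mN\Delta$ has a dual $F^*\in\mN\Delta$, with $\omega_{F^*}=\omega_F^*$ and $\langle h_F,h_{F^*}\rangle\neq0$. The previous condition then says that some invariant trilinear form is non-zero on $h_L\otimes h_N\otimes h_{F^*}$. Hence, for reductive $H$,
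\begin{equation}\label{eq:sym}
V_F\subset V_LV_N\iff V_{N^*}\subset V_LV_{F^*}.
\end{equation}

\subsection{Localization and duality}

The localization of $X$ at $S'\subset S$ is a wonderful variety for the corresponding Levi subgroup \cite{Lu}. Its set of spherical roots $\Sigma'$ consists of those supported in $S'$, and its colors are the colors of $X$ moved by $S'$. We will recognize localizations from their spherical systems, which is possible by \cite{Lo}. Write $E\mapsto E'$ for the map which forgets the other colors.

\begin{lemma}[{\cite[Proposition~2.9]{CM}, \cite[Proposition~1.6]{BGM}}]\label{lem:loc}
Let $L,N,F\in\mN\Delta$ with $\gamma=L+N-F\in\mN\Sigma$. The validity of $V_F\subset V_LV_N$ is unchanged by restricting to a wonderful subvariety whose spherical roots include those occurring in $\gamma$, and by removing a parabolic induction. In particular, if $\gamma\in\mN\Sigma'$, it is equivalent to $V_{F'}\subset V_{L'}V_{N'}$.
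\end{lemma}

The forgotten colors have non-positive coefficients in the elements of $\Sigma'$. Therefore, for $\gamma\in\mN\Sigma'$, the inclusions $V_F\subset\Gamma(L)\Gamma(N)$ and $V_{F'}\subset\Gamma(L')\Gamma(N')$ are equivalent as well.

The next lemma adapts the pairing argument of \cite{CM}.

\begin{lemma}\label{lem:dual}
Let $L,N,F\in\mN\Delta$ with $\gamma=L+N-F\in\mN\Sigma$.
\begin{itemize}
\item[(i)] If $F=0$ and all the spherical roots occur in $\gamma$, there is $L^*\in\mN\Delta$ with $\omega_{L^*}=\omega_L^*$, $L^*-N\in\mZ\Sigma$ and $V_0\subset V_LV_{L^*}$.
\item[(ii)] Let $S'\subset S$ be the support of $\gamma$. Suppose that $\omega_F$ is orthogonal to $S'$, and that $\omega_L,\omega_N$ restrict to dual weights of the semisimple subgroup with simple roots $S'$. Then $V_F\subset V_LV_N$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A large multiple of $\gamma=L+N$ defines a morphism $X\to Y$ with connected fibers. The boundary divisor $\gamma$ is the pullback of an ample divisor, and its complement is $G/H$. So the image $G/K$ of $G/H$ is affine, whence $K$ is reductive, and $K/H$ is a fiber of $X\to Y$.

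Since $L$ and $N$ are nef, $L$ has degree zero on the curves in $K/H$. Thus $K$ stabilizes the line of $h_L$. By reductivity there is a $K$-eigenvector in $V_L$ which pairs non-trivially with $h_L$. It has the form $h_{L^*}$, with $\xi_{L^*}=-\xi_L=\xi_N$, and the claim follows.

(ii) Lemma~\ref{lem:loc} reduces us to the situation of (i), with $\omega_N=\omega_L^*$. Then $L^*=N$.
\end{proof}

\subsection{Two criteria}

Let $\gamma\in\mN\Sigma$. By a \emph{step} of $\gamma$ we mean a non-zero $\beta\in\mN\Sigma$ such that $\beta\les\gamma$ and $\gamma^+-\beta^+\in\mN\Delta$. The \emph{height} of the step is $\hgt(\beta^+)$. We call $\gamma$ \emph{low} if $\hgt(\gamma^+)=2$ and $\gamma$ has no step of height one. Writing $\gamma^+=D+E$, this says that $(D,E,\gamma^-)$ is a non-trivial fundamental low triple in the sense of \cite{BGM}.

\begin{lemma}[{\cite[Section~2]{BGM}}]\label{lem:BGM}
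Suppose that every non-zero $\gamma\in\mN\Sigma$ has a step of height at most two, and that $V_{\gamma^-}\subset V_DV_E$ whenever $\gamma$ is low with $\gamma^+=D+E$. Then $\Gamma(M)=\Pi(M)$ for all $M\in\mN\Delta$.
\end{lemma}

The second criterion allows some pairs of colors to fail. We say that $M\in\mN\Delta$ \emph{meets} $\calC\subset\Delta$ if its support does.

\begin{lemma}\label{lem:cat}
Let $\calC\subset\Delta$ satisfy the following conditions.
\begin{itemize}
\item[(a)] Every $\gamma\in\mN\Sigma$ with $\hgt(\gamma^+)\geq3$ has a step $\beta$ of height at most two such that, if $\gamma^+$ meets $\calC$, so does $\gamma^+-\beta$.
\item[(b)] $\Gamma(C+D)=\Pi(C+D)$ for all $C\in\calC$ and $D\in\Delta$.
\item[(c)] $\Gamma(C)\Gamma(D+E)=\Pi(C+D+E)$ for all $C\in\calC$ and $D,E\in\Delta\smallsetminus\calC$.
\end{itemize}
Then $\Gamma(M)=\Pi(M)$ for every $M\in\mN\Delta$ which meets $\calC$.
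\end{lemma}

\begin{proof}
Let $M$ meet $\calC$, and let $\beta\in\mN\Sigma$ satisfy $\hgt(\beta^+)\leq2$ and $M-\beta^+\in\mN\Delta$. Then
\begin{equation}\label{eq:step}
\Pi(M-\beta)\subset\Pi(M-\beta^+)\,\Gamma(\beta^+)=\Pi(M).
\end{equation}
The equality is clear if $\hgt(\beta^+)\leq1$, and follows from (b) if $\beta^+$ meets $\calC$. Otherwise $M-\beta^+$ meets $\calC$, and it follows from (c).

We prove that $V_F\subset\Pi(M)$ by induction on $\gamma=M-F\in\mN\Sigma$. If $\hgt(\gamma^+)\leq2$, apply \eqref{eq:step} with $\beta=\gamma$. Otherwise choose $\beta$ as in (a). Then $M-\beta=(M-\gamma^+)+(\gamma^+-\beta)$ meets $\calC$. By induction $V_F\subset\Pi(M-\beta)$, and we conclude by \eqref{eq:step}.
\end{proof}

\section{The spherical systems}\label{s:2}

From now on $H$ is reductive. The reductive spherical subgroups were classified by Kr\"amer \cite{Kr}, Brion \cite{Br} and Mikityuk \cite{Mi}, and the spherical systems of the wonderful ones are given in \cite{BP} (see also \cite{Av} for the weights of the colors). According to these results, $X$ is a product of wonderful varieties whose pairs $(\mathfrak g,\mathfrak h)$ belong, up to isomorphism, to the following list.

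\begin{itemize}
\item[1.] The irreducible symmetric pairs, $(\fso_7,\mathfrak g_2)$ and $(\mathfrak g_2,\fsl_3)$.
\item[2.] $(\fsl_{2n+1},\fsp_{2n}\oplus\mC)$ and $(\fsl_{n+1}\oplus\fsl_n,\fgl_n)$, with $n\geq2$.
\item[3.] $(\fso_9,\mathfrak{spin}_7)$.
\item[4.] $(\fsl_n\oplus\fsl_2,\fgl_{n-2}\oplus\fsl_2)$ with $n\geq4$, $(\fso_{10},\fso_2\oplus\mathfrak{spin}_7)$ and $(\fso_8,\mathfrak g_2)$.
\item[5.] $(\fso_{2m+1},\fgl_m)$ with $m\geq2$, where $G/H=\mathrm{SO}(2m+1)/\mathrm{GL}(m)$.
\item[6.] The same pair, where $H$ is the normalizer of $\mathfrak h$.
\item[7.] $(\fso_{m+1}\oplus\fso_m,\fso_m)$ with $m\geq3$.
\item[8.] $(\fsp_{2n}\oplus\fsp_4,\fsp_{2n-4}\oplus\fsp_4)$ with $n\geq3$.
\item[9.] The pairs obtained from the previous ones by replacing a simple factor $\fsl_2$ of $\mathfrak g$ with $\fsp_{2n}$, $n\geq2$, and adding $\fsp_{2n-2}$ to $\mathfrak h$, once or several times.
\end{itemize}

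We will recall the spherical roots and the colors in each case. In this section we prove the following.

\begin{proposition}\label{prop:easy}
In the cases 1--4 we have $\Gamma(M)=\Pi(M)$ for all $M\in\mN\Delta$.
\end{proposition}

The varieties of the case 2 are the model variety of $\mathrm{SL}(2n+1)$ and the comodel variety of cotype $\mathsf A_{2n}$. For them the statement is in \cite[Theorems~1 and~5.2]{BGM}. In the other cases we verify the hypotheses of Lemma~\ref{lem:BGM}.

\subsection{Case 1}

For self-normalizing symmetric subgroups the statement is the theorem of \cite{CM}. The following argument covers the other subgroups too.

Each color $D$ is moved by the support of a unique $\sigma\in\Sigma$, and $c(D,\cdot)$ is a positive multiple of the coroot $\sigma^\vee$ on $\mZ\Sigma$. Moreover $\sigma^+$ is $D$, $2D$, or the sum of two distinct colors \cite{Vu,BP}. These properties pass to the localization at the support of any subset of $\Sigma$.

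Let $\gamma\in\mN\Sigma$ be non-zero. If $\gamma^+$ contains a color of a root $\sigma$ of the first or third kind, then $\sigma$ is a step. Otherwise, take a connected component of the Dynkin diagram of the spherical roots occurring in $\gamma$. If it contributes one to $\hgt(\gamma^+)$, the corresponding part of $\gamma$ is a step of height one. If it contributes at least $D+E$, possibly with $D=E$, the sum of the roots on the path joining those of $D$ and $E$ is a step of height at most two.

Let now $\gamma=D+E-F$ be low. After localizing, we may assume that all of $\Sigma$ occurs in $\gamma$. Let $\varpi_\sigma$ be the fundamental weights of the root system with basis $\Sigma$. Define a linear map $p$ on $\mZ\Delta$ by sending each color of $\sigma$ to $2\varpi_\sigma/\hgt(\sigma^+)$. It is the identity on $\mZ\Sigma$.

We claim that $p(D)-\delta$ is not dominant if $0\neq\delta\in\mN\Sigma$ and $\delta\les\gamma$, and similarly for $E$. If $D$ and $E$ belong to roots of the second kind, such a $\delta$ would be a step of height one. Otherwise $D+E=\sigma^+$, with $\sigma$ of the third kind. Then $\sigma^\vee$ is even on $\Sigma$, so $\sigma$ is the short simple root of a component $\mathsf B_r$, $r\geq1$, and $p(D)=p(E)=\varpi_\sigma$ is minuscule. This proves the claim.

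The dominant weight $p(F)$ occurs in the tensor product of the simple modules of highest weights $p(D)$ and $p(E)$. Write $p(F)=\lambda+\nu$ accordingly, with $\lambda$ maximal. Then $\lambda$ is dominant: if $\langle\lambda,\sigma^\vee\rangle<0$, then $\langle\nu,\sigma^\vee\rangle>0$ and we could pass to $\lambda+\sigma$ and $\nu-\sigma$. By the claim $\lambda=p(D)$, and the dominant conjugate of $\nu$ is $p(E)$. Thus
\[
\|p(F)-p(D)\|=\|p(E)\|,\qquad\text{and likewise}\qquad \|p(F)-p(E)\|=\|p(D)\|.
\]
Adding the squares gives $(p(F),\gamma)=0$, hence $F=0$.

Take $D^*$ as in Lemma~\ref{lem:dual}(i), and write $D^*-\delta_1=E-\delta_2$ with $\delta_1,\delta_2\in\mN\Sigma$ having no root in common. This class is in $\mN\Delta$, because every color is positive on just one spherical root. So $\gamma-\delta_2=D+(E-\delta_2)$ is a dominant element of $\mZ\Sigma$, and $\delta_2\les\gamma$. As $\gamma$ is low, $\delta_2=0$. Therefore $\omega_E\leq\omega_D^*$ in the dominance order, and by symmetry $\omega_D\leq\omega_E^*$. Hence $\omega_E=\omega_D^*$, and Lemma~\ref{lem:dual}(ii) applies.

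\subsection{Case 3}

There are two colors $D_1,D_4$, of weights $\omega_1,\omega_4$. The spherical roots are
\[
\sigma_1=\alpha_1+\alpha_2+\alpha_3+\alpha_4=D_1,\qquad \sigma_2=\alpha_2+2\alpha_3+3\alpha_4=2D_4-D_1.
\]
A non-zero $x\sigma_1+y\sigma_2$ has the step $\sigma_1$ if $x>y$, and the step $\sigma_2$ otherwise. The low elements are $\sigma_2$ and $\sigma_1+\sigma_2$, and Lemma~\ref{lem:dual}(ii) applies to both.

\subsection{Case 4}

The variety of $(\fso_8,\mathfrak g_2)$ is the localization of that of $\fso_{10}$ at $\{\alpha_2,\ldots,\alpha_5\}$, so it is enough to treat the first two pairs. Both have five colors, with
\[
\sigma_0=P^++P^--Z,\qquad \sigma^\pm=Z+P^\pm-P^\mp-U^\pm,\qquad \tau=U^++U^--Z.
\]
Here and below, signs on $P$, $U$, $\sigma$ and $y$ are labels. The weights are as follows.
\[
\begin{array}{c|ccccc}
 &P^+&P^-&Z&U^+&U^-\\ \hline
\fsl_n\oplus\fsl_2&\omega_1+\omega'&\omega_{n-1}+\omega'&\omega_1+\omega_{n-1}&\omega_2&\omega_{n-2}\\
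\fso_{10}&\omega_4&\omega_5&\omega_2&\omega_1&\omega_1
\end{array}
\]
\[
\begin{array}{c|cccc}
 &\sigma_0&\sigma^+&\sigma^-&\tau\\ \hline
\fsl_n\oplus\fsl_2&\alpha'&\alpha_1&\alpha_{n-1}&\alpha_2+\ldots+\alpha_{n-2}\\
\fso_{10}&\alpha_3+\alpha_4+\alpha_5&\alpha_2+\alpha_3+\alpha_4&\alpha_2+\alpha_3+\alpha_5&\alpha_1
\end{array}
\]
Let $\gamma=x\sigma_0+y^+\sigma^++y^-\sigma^-+t\tau$ be non-zero, so that
\[
c(P^\pm,\gamma)=x\pm(y^+-y^-),\quad c(Z,\gamma)=y^++y^--x-t,\quad c(U^\pm,\gamma)=t-y^\pm.
\]
By symmetry we may assume $y^+\geq y^-$. There are four possibilities.

\begin{itemize}
\item $x\geq1$. Then $\sigma_0$ is a step if $y^+=y^-$, and $\sigma_0+\sigma^+=2P^+-U^+$ is a step otherwise. If $\gamma$ is low, then $x=1$ and only $P^\pm$ occur in $\gamma^+$, so $t\leq y^-$ and $y^+\leq1+t-y^-$. Thus $\gamma$ is $\sigma_0$, $\sigma_0+\sigma^+$, or $\sigma_0+\sigma^++\sigma^-+\tau=P^++P^-$.
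\item $x=0$ and $t>y^+$. Then $\tau$ is a step. If $\gamma$ is low, then $y^+=y^-=t-1\leq1$. Thus $\gamma$ is $\tau$ or $\sigma^++\sigma^-+2\tau=U^++U^-$.
\item $x=0$ and $t\leq y^+=y^-$. If $t\geq1$, then $\sigma^++\sigma^-+\tau=Z$ is a step of height one. If $t=0$, then $\sigma^++\sigma^-=2Z-U^+-U^-$ is a step, and it equals $\gamma$ if $\gamma$ is low.
\item $x=0$, $t\leq y^+$ and $y^+>y^-$. If $c(Z,\gamma)>0$, then $\sigma^+$ is a step. Otherwise $y^-=0$, $t=y^+$, and $\sigma^++\tau=P^++U^--P^-$ is a step. The coefficients of $P^+,Z,U^-$ add up to $2y^+-y^-$, so a low $\gamma$ is one of these two steps.
\end{itemize}
By the tables, each of the eight elements found satisfies the hypotheses of Lemma~\ref{lem:dual}(ii). This completes the proof of Proposition~\ref{prop:easy}.

\section{The orthogonal families}\label{s:3}

We treat the cases 5, 6 and 7 together. In the cases 5 and 6, let $\varepsilon_1,\ldots,\varepsilon_m$ be the usual coordinates for $\fso_{2m+1}$. In the case 7, let $\varepsilon_1,\varepsilon_3,\ldots$ be those for $\fso_{m+1}$ and $\varepsilon_2,\varepsilon_4,\ldots$ those for $\fso_m$. Set $C_s=\varepsilon_1+\ldots+\varepsilon_s$ and $C_0=0$.

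The spherical roots are $\varepsilon_s-\varepsilon_{s+2}$ for $1\leq s\leq m-2$, together with $\varepsilon_{m-1}$ and one last root. The table gives this root, the colors, and the set $\calC$ that we will use.
\[
\begin{array}{c|c|l|c}
\text{case}&\text{last root}&\text{colors}&\calC\\ \hline
5&\varepsilon_m&C_1,\ldots,C_{m-1},P^+,P^-&\Delta\\
6&2\varepsilon_m&C_1,\ldots,C_m&\{C_{m-1},C_m\}\\
7&\varepsilon_{m-2}+\varepsilon_m&C_1,\ldots,C_{m-2},P^+,P^-&\{P^+,P^-\}
\end{array}
\]
In the case 5 both $P^\pm$ have the spin weight, and $P^++P^-=C_m$. In the case 7 we have $P^\pm=\frac12(C_{m-1}\pm\varepsilon_m)$, and changing the sign of $\varepsilon_m$ is a symmetry. The case 7 with $m=3$ was treated in \cite[Section~3.2]{BG1}.

Let $\gamma=\sum g_s\varepsilon_s$ with $g_s\in\mZ$. Put $g_0=g_{m+1}=0$ and
\[
a_s=a_s(\gamma)=g_s+g_{s-2}+g_{s-4}+\ldots
\]
Then $\gamma\in\mN\Sigma$ if and only if $a_1,\ldots,a_m\geq0$, with $a_m$ even in the cases 6 and 7, and $a_{m-2}\geq g_m$ in the case 7. The coefficient of a color $C_s$ in $\gamma$ is $g_s-g_{s+1}$. That of $P^\pm$ is $g_m$ in the case 5, and $g_{m-1}\pm g_m$ in the case 7.

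\subsection{The steps}

\begin{proposition}\label{prop:steps}
In the cases 5--7, condition (a) of Lemma~\ref{lem:cat} holds.
\end{proposition}

\begin{proof}
Let $\hgt(\gamma^+)\geq3$. In the case 5, $\varepsilon_m$ is a step if $g_m>0$. Using the symmetry in the case 7, we may therefore assume $g_m\leq0$ in the cases 5 and 7.

For the elements $\beta$ below, the relation $\beta\les\gamma$ follows from the inequalities $a_s(\beta)\leq a_s$. Indeed, the only further coefficient to be compared is that of $\varepsilon_{m-2}-\varepsilon_m$ in the case 7. In $\gamma$ it is an integer at least $a_{m-2}/2$, while in $\beta$ it will be at most $\min(1,a_{m-2}(\beta))$.

Call $s\in\{1,\ldots,m\}$ a \emph{descent} if $g_s>g_{s+1}$. A descent $s$ gives the color $C_s$ in $\gamma^+$, except that $s=m-1$ gives $P^-$ in the case 7. Let $i$ be the first descent. The first non-zero $g_s$ is positive, so $0\leq g_1\leq\ldots\leq g_i$ and $g_i>0$. Congruences being modulo $2$, let $t$ be the least index $t>i$ with $t\equiv i$ and $a_t=0$. If there is none, let $t\leq m$ be the largest index with $t\equiv i$.

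If $s-1$ is a descent for some $s\equiv i$ with $i<s\leq t$, take $\beta=\varepsilon_i-\varepsilon_s$. Otherwise all the terms of the sum
\[
a_t-a_{t-1}=\sum_{1\leq s\leq t,\ s\equiv i}(g_s-g_{s-1})
\]
are non-negative, and we distinguish three possibilities.

\emph{Suppose that $a_t=0$.} Then all these terms vanish, so $i\geq2$ and $a_{s-1}=a_s$ for $s\equiv i$, $s\leq t$. Since $g_i>0>g_t$, there is $j\equiv i$ with $i\leq j\leq t-2$ and $\gamma^+-C_i-C_j\in\mN\Delta$. Take
\[
\beta=\varepsilon_{i-1}+\varepsilon_i-\varepsilon_{j+1}-\varepsilon_{j+2}=C_i+C_j-C_{i-2}-C_{j+2}.
\]

\emph{Suppose that $a_t>0$, and that $i\not\equiv m$ or we are in the case 5.} Take $\beta=\varepsilon_i=C_i-C_{i-1}$. This is a step, unless we are in the case 7 with $i=m-1$ and $g_{m-1}+g_m\leq0$. In that situation $c(P^-,\gamma)\geq2$ and $a_{m-2}\geq-g_m>0$, and we take
\[
\beta=\varepsilon_{m-2}+\varepsilon_{m-1}-\varepsilon_m=2P^--C_{m-3}.
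\]

\emph{Suppose that $a_t>0$ and $i\equiv m$, in the case 6 or 7.} Then $a_m\geq2$, and $\gamma^+$ is a sum of colors $C_s$ with $s\equiv m$. Let $j$ be the last descent. We have $g_s\leq0$ for $s>j$, hence $a_s\geq2$ for $s\geq j$, $s\equiv m$. Take $\beta=\varepsilon_i+\varepsilon_j$.

It remains to check the requirement on $\calC$, which is trivial in the case 5. In the other two cases, if $i\geq m-1$ then $\gamma^+$ is supported in $\calC$, and it has height at least three. If $i\leq m-2$, then $\beta^+$ meets $\calC$ only for $\beta=\varepsilon_i\pm\varepsilon_m$, and then $\beta^-$ meets $\calC$ too.
\end{proof}

\subsection{Products of two colors}

Write $V_s=V_{C_s}$. In the cases 5 and 6, let $\mV=\mC^{2m+1}$, let $e\in\mV$ be a unit vector fixed by $\mathrm{GL}(m)$, and let $\eta\in\Lambda^2(e^\perp)$ be the invariant bivector. In the case 7, let $\mV=\mC^m\oplus\mC e$, and let $\eta\in\mV\otimes\mC^m$ be the invariant tensor of $\mathrm{SO}(m)$. In the algebra $\Lambda\mV$, respectively $\Lambda\mV\otimes\Lambda\mC^m$, set
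\[
h_{2r}=\eta^r,\qquad h_{2r+1}=e\,\eta^r.
\]
For $s\leq m$ the vector $h_s$ is proportional to $h_{C_s}$. The only exception is $s=m$ in the case 7, where $h_m$ has two non-zero components $h_{2P^\pm}$, exchanged by a reflection.

If $ij$ is even, then $h_ih_j=\pm h_{i+j}$. If $i$ and $j$ are odd, contract one pair of indices in $\mV$ and then multiply. This sends $h_i\otimes h_j$ to $\pm h_{i+j-2}$, since all the other terms contain $e$ twice. Hence, whenever the indices are at most $m$ and $C_i,C_j$ are colors or zero,
\begin{equation}\label{eq:wedge}
V_{i+j}\subset V_iV_j\ \text{ if $ij$ is even},\qquad V_{i+j-2}\subset V_iV_j\ \text{ if $ij$ is odd}.
\end{equation}

\begin{proposition}\label{prop:pairs}
In the cases 5--7, let $D,E\in\Delta$ and let $F\in\mN\Delta$ with $F\les D+E$. Then $V_F\subset\Gamma(D)\Gamma(E)$, except possibly in the cases 6 and 7 when
\begin{equation}\label{eq:bad}
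D=E=C_i,\qquad F=C_{i-2}+C_{i-1},\qquad 2\leq i\leq m-2,\qquad i\equiv m.
\end{equation}
\end{proposition}

\begin{proof}
Localizing at the simple roots which do not involve $\varepsilon_1,\ldots,\varepsilon_k$ gives the variety of the same family with $m-k$ in place of $m$. We allow $m-k=1$ in the cases 5 and 6.

\emph{Let $D,E\in\{P^+,P^-\}$.} Either $F=D+E$, or $F=C_k$ with $\omega_F$ orthogonal to the support of $D+E-F$. In the latter case the restrictions of $\omega_D,\omega_E$ to this support are minuscule and their sum is in the root lattice. So they are dual, and Lemma~\ref{lem:dual}(ii) gives $V_k\subset V_DV_E$.

\emph{Let $D=P^\pm$ and $E=C_i$.} Then $F=P+C_k$, with $P\in\{P^+,P^-\}$ and $k\leq i$. The assertion is clear if $F$ contains $D$ or $E$, which always happens in the case 5. Otherwise we localize so that $k=0$. There is $P'\in\{P^+,P^-\}$ with $C_i\les D+P'$, and $V_i\subset V_DV_{P'}$ by the previous paragraph. By \eqref{eq:sym} we get $V_{P'^*}\subset V_DV_i$. Since $P^+-P^-\notin\mZ\Sigma$, we must have $P'^*=P$.

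\emph{Let $D=C_i$ and $E=C_j$, with $i\leq j$.} Up to the symmetry of the case 7, we have $F=C_k+C_l$ with $k\leq l$ and $k\leq i$. The assertion is clear if $k=i$. Otherwise we localize so that $k=0$.

In the cases 6 and 7, let $\kappa(s)\in\mZ/2$ count the indices in $\{1,\ldots,s\}$ congruent to $m$. In the case 5 put $\kappa=0$. For a color $C_r$, we have $V_s\subset\Gamma(C_r)$ if $s\leq r$ and $\kappa(s)=\kappa(r)$. Moreover $\kappa(l)=\kappa(i)+\kappa(j)$. It is therefore enough to find $i'\leq i$ and $j'\leq j$ such that $V_l\subset V_{i'}V_{j'}$ and one of the equalities $\kappa(i')=\kappa(i)$, $\kappa(j')=\kappa(j)$ holds, for the other one then follows.

Suppose that $l>j$ and set $u=l-j$, so that $u\leq i$. If $uj$ is even, take $(i',j')=(u,j)$. Let $u$ and $j$ be odd. The inequalities $a_s(D+E-F)\geq0$ for even $s$ give $i\geq u+1$. If $\kappa(j-1)=\kappa(j)$, take $(u+1,j-1)$. If not, then $\kappa(u+1)\neq\kappa(i)$, so $i\geq u+2$ and we take $(u+2,j)$. In each case \eqref{eq:wedge} applies.

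Suppose that $l\leq j$. If $\kappa(i)=0$, take $(0,l)$. Let $\kappa(i)=1$, so that $l<j$. If $m$ is odd, take $(1,l-1)$ for $l$ odd and $(1,l+1)$ for $l$ even. If $m$ is even, then $i\geq2$. Take $(2,l-2)$ if $l\geq2$, and otherwise take $(2,l+2)$, which works by \eqref{eq:sym} and \eqref{eq:wedge} provided $l+2\leq j$.

We are left with $m$ even and $(i,j,l)=(2,2,1)$. If $m=2$ the inclusion still holds, because $\Lambda^4\mC^5\simeq\mC^5$ identifies $\eta^2$ with a non-zero multiple of $e$. If $m\geq4$, undoing the localization gives \eqref{eq:bad}.
\end{proof}

\begin{proposition}\label{prop:orth}
In the cases 5--7 we have $\Gamma(M)=\Pi(M)$ whenever $M$ meets $\calC$. In the case 5, and in the cases 6 and 7 with $m\leq3$, this holds for all $M\in\mN\Delta$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:cat}. Conditions (a) and (b) hold by the two previous propositions. For (c) we only have to consider \eqref{eq:bad}. Write $\calC=\{C,C'\}$, in either order. Then
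\[
(C+C_i)-(C'+C_{i-1})=\varepsilon_i\pm\varepsilon_m\in\mN\Sigma,\qquad C_{i-2}\les C_{i-1}.
\]
Using (b) twice, we get
\[
\Pi(C+2C_i)\supset\Pi(C'+C_{i-1}+C_i)\supset\Pi(C+2C_{i-1})\supset\Gamma(C)\,V_{C_{i-2}+C_{i-1}},
\]
which proves (c). If \eqref{eq:bad} does not occur, the lemma also applies with $\Delta$ in place of $\calC$.
\end{proof}

\section{The symplectic families}\label{s:4}

The cases 8 and 9 have a common form. Let $\mV$ be a symplectic space of dimension $2n$, and let $\mU\subset\mV$ be a proper non-degenerate subspace, of dimension $d=4$ in the case 8 and $d=2$ in the case 9. Then
\[
G=G_0\times\mathrm{Sp}(\mV),\qquad H=H_0\times\mathrm{Sp}(\mU^\perp),
\]
where $H_0$ is the generic stabilizer of a wonderful $G_0\times\mathrm{SL}(\mU)$-variety $X_0$. In the case 8, $X_0$ is the variety of the case 7 with $m=5$.

Denote by $\Sigma_0$ and $\Delta_0$ the spherical roots and the colors of $X_0$. If $n\geq d$, then $\Sigma=\Sigma_0\cup\{\tau\}$ and $\Delta=\Delta_0\cup\{A\}$, where
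\[
\tau=\alpha_{d-1}+2\alpha_d+\ldots+2\alpha_{n-1}+\alpha_n,\qquad\omega_A=\omega_d.
\]
For $\delta\in\mZ\Sigma_0$, let $b(\delta)$ be the coefficient of $\alpha_{d-1}$. The expression of $\delta$ in $\mZ\Delta$ is its expression in $\mZ\Delta_0$ minus $b(\delta)A$.

In the one remaining case, $d=4$ and $n=3$, we have $\Sigma=\Sigma_0$ and $\Delta=\Delta_0$. The last formula remains true if $A$ denotes the color of weight $\omega_2$, and we put $\tau=0$.

\subsection{Extension of inclusions}

For $F\in\mN\Delta_0$, write the corresponding module on $X_0$ as $W\otimes\mathsf S_\lambda\mU$. Here $W$ is a $G_0$-module and $\mathsf S_\lambda$ is the Schur functor of a partition with fewer than $d$ rows. Extend the linear form $h_F$ to $W\otimes\mathsf S_\lambda\mV$ through the orthogonal projection $\mV\to\mU$, and let $\widetilde V_F\subset\mC[G]$ be the space of its matrix coefficients.

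We have $V_F\subset\widetilde V_F$. Indeed, any $d-1$ independent vectors of $\mU$ have a Gram matrix of rank at most two, so they lift to pairwise orthogonal vectors of $\mV$. Hence the matrix coefficient of the highest weight vector is non-zero on $G$.

The same construction applied to $\Lambda^d\mU$ gives $\Gamma(A)$. Indeed the orbit of $\mU$ is dense in the Grassmannian, so we obtain a copy of $\Lambda^d\mV$, whose components are exactly the $V_F$ with $F\les A$.

\begin{lemma}\label{lem:ext}
Suppose that $V_F\subset V_{E_1}\cdots V_{E_r}$ on $X_0$, and let $b=b(\sum E_i-F)$. Then, on $X$,
\[
V_F\,\Gamma(A)^b\subset\widetilde V_{E_1}\cdots\widetilde V_{E_r}.
\]
\end{lemma}

\begin{proof}
By hypothesis there is a $G_0\times\mathrm{GL}(\mU)$-equivariant map
\[
W\otimes\mathsf S_{\lambda+(b^d)}\mU\longrightarrow\bigotimes_i W_i\otimes\mathsf S_{\lambda_i}\mU
\]
which pulls $\bigotimes h_{E_i}$ back to $h_F\otimes\det^b$. By Schur--Weyl duality it comes from a morphism of polynomial functors. Compose this morphism with the Cartan projection $\mathsf S_\lambda\otimes(\Lambda^d)^{\otimes b}\to\mathsf S_{\lambda+(b^d)}$ and evaluate on $\mV$. By naturality with respect to $\mV\to\mU$, the extended linear forms are related in the same way. Therefore $\widetilde V_F\,\Gamma(A)^b\subset\prod\widetilde V_{E_i}$.
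\end{proof}

\subsection{Case 9}

Here $\tau=A$. Moreover $\widetilde V_F=V_F$, since the symmetric powers of $\mV$ are simple.

\begin{proposition}\label{prop:tail}
Let $M\in\mN\Delta_0$. If $\Gamma(M)=\Pi(M)$ on $X_0$, then $\Gamma(M+kA)=\Pi(M+kA)$ on $X$ for all $k\geq0$.
\end{proposition}

\begin{proof}
Let $F+fA\les M+kA$ with $F\in\mN\Delta_0$ and $f\geq0$. Write the difference as $\gamma+t\tau$, with $\gamma\in\mN\Sigma_0$, so that $k+b(\gamma)=f+t\geq f$.

Write $M=D_1+\ldots+D_r$ as a sum of colors. On $X_0$ we have $V_F\subset V_{E_1}\cdots V_{E_r}$ for some $E_i=D_i-\delta_i$ with $\delta_i\in\mN\Sigma_0$. On $X$ we have $E_i+b(\delta_i)A\les D_i$. Hence Lemma~\ref{lem:ext} gives
\[
\Pi(M+kA)\supset V_{E_1}\cdots V_{E_r}\,\Gamma(A)^{k+\sum b(\delta_i)}\supset V_F\,\Gamma(A)^{k+b(\gamma)}.
\]
The last space contains $V_{F+fA}$, because $\Gamma(A)=V_A\oplus V_0$.
\end{proof}

\subsection{Case 8}

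We keep the names of Section~\ref{s:3} for the colors of $X_0$. Their weights are
\[
\begin{array}{ccccc}
C_1&C_2&C_3&P^+&P^-\\ \hline
\omega_2&\omega_2+\omega_2'&\omega_1+\omega_3+\omega_2'&\omega_1+\omega_1'&\omega_3+\omega_1'
\end{array}
\]
and the spherical roots are
\begin{align*}
\sigma_1&=\alpha_2=C_1+C_2-C_3,&\sigma^+&=\alpha_1=C_3+P^+-P^--C_2,\\
\sigma_2&=\alpha_2'=C_2+C_3-C_1-P^+-P^-,&\sigma^-&=\alpha_3=C_3+P^--P^+-C_2-A,\\
\sigma_4&=\alpha_1'=P^++P^--C_3,&\tau&=A-C_1.
\end{align*}
We will use the following elements, whose positive parts have height one:
\begin{equation}\label{eq:low}
\begin{aligned}
\sigma_1+\sigma^-+\tau&=P^--P^+,&\qquad\sigma_1+\sigma^++\sigma^-+\tau&=C_3-C_2,\\
2\sigma_1+\sigma^++\sigma^-+\tau&=C_1,&\sigma_2+\sigma_4&=C_2-C_1.
\end{aligned}
\end{equation}

Two facts can be read from the weights. First, an element of $\mN\Delta$ lying below a color is a color or zero. Second, $\widetilde V_D\subset\Gamma(D)$ for $D\in\Delta_0$. Indeed, besides $V_D$, the only possible components are $V_0$ in $\widetilde V_{C_1}$, $V_{C_2}$ in $\widetilde V_{C_3}$ and $V_{P^+}$ in $\widetilde V_{P^-}$, and \eqref{eq:low} applies.

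\begin{proposition}\label{prop:sp}
In the case 8 we have $\Gamma(M)=\Pi(M)$ whenever $M$ meets $\calC=\{P^+,P^-\}$.
\end{proposition}

\begin{proof}
Write $\gamma\in\mN\Sigma$ as $\gamma_0+t\tau$, where
\[
\gamma_0=x_1\sigma_1+x_2\sigma_2+x_4\sigma_4+y^+\sigma^++y^-\sigma^-,
\]
with the convention that $t=y^-$ if $n=3$. Then
\begin{align*}
c(C_1,\gamma)&=x_1-x_2-t,& c(C_2,\gamma)&=x_1+x_2-y^+-y^-,\\
c(C_3,\gamma)&=x_2-x_1-x_4+y^++y^-,& c(P^\pm,\gamma)&=x_4-x_2\pm(y^+-y^-),
\end{align*}
and $c(A,\gamma)=t-y^-$ if $n\geq4$.

We verify condition (a) of Lemma~\ref{lem:cat} and examine the low elements at the same time. If $\tau$ or one of the elements \eqref{eq:low} is a step of $\gamma$, then it is as required in (a), and $\gamma$ is not low. So we assume that none of them is a step. In particular $t\leq y^-$.

\emph{Suppose that $t=0$ or $x_1\leq x_2$.} Then $\gamma^+$ equals the positive part of $\gamma_0$ on $X_0$, and the steps of $\gamma_0$ on $X_0$ are steps of $\gamma$. Thus (a) follows from Proposition~\ref{prop:steps}.

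If $\gamma=D+E-F$ is low, so is $\gamma_0=D+E-F_0$ on $X_0$, and $F=F_0+(y^--t)A+tC_1$. By Proposition~\ref{prop:pairs}, either $V_{F_0}\subset V_DV_E$ on $X_0$, or
\begin{equation}\label{eq:bad2}
D=E=C_3,\qquad F\in\{C_1+C_2+A,\ 2C_1+C_2\}.
\end{equation}
In the first situation Lemma~\ref{lem:ext} gives $V_F\subset V_{F_0}\Gamma(A)^{y^-}\subset\Gamma(D)\Gamma(E)$.

From now on $t\geq1$ and $x_1>x_2$. Since $P^--P^+$ is not a step, $c(P^-,\gamma)\leq0$.

\emph{Suppose that $y^+=0$.} Then $x_2\geq x_4+y^-\geq1$ and $c(C_2,\gamma)\geq x_1\geq2$. So $\sigma_1+\sigma_2=2C_2-P^+-P^-$ is a step as required in (a). If $\gamma$ is low, then $x_1=2$, $x_2=y^-=t=1$ and $x_4=0$. Thus $\gamma=2C_2-2P^+$, and Lemma~\ref{lem:dual}(ii) applies.

\emph{Suppose that $y^+\geq1$.} Since $C_3-C_2$ is not a step, $c(C_3,\gamma)\leq0$. Adding $c(P^-,\gamma)\leq0$, we get $x_1\geq2y^-\geq2$. Since $C_1$ is not a step, $x_1-x_2\leq t\leq y^-$. This gives $x_2\geq y^-$, and $x_4\geq y^+$ because $c(C_3,\gamma)\leq0$. Since $C_2-C_1$ is not a step, $c(C_2,\gamma)\leq0$. Hence $\gamma^+$ is a multiple of $P^+$. Moreover
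\[
y^+\geq x_1+x_2-y^-\geq2y^-,\qquad x_4-x_2\geq y^++y^--x_1\geq x_2\geq y^-,
\]
so that $c(P^+,\gamma)\geq2y^-\geq2$. Therefore $\sigma^++\sigma_4=2P^+-C_2$ is a step, and it is as required in (a) when $\hgt(\gamma^+)\geq3$. If $\gamma$ is low, all these inequalities are equalities. Then $\gamma=2P^+$, and Lemma~\ref{lem:dual}(ii) applies.

We have proved (a). Let now $D,E\in\Delta$ and $F\les D+E$. Replace $D$ and $E$ by smaller elements of $\mN\Delta$ as long as this relation is preserved. They remain colors or zero, and in the end $D+E-F$ is zero or low. Since no other color lies above $C_3$, we get $V_F\subset\Gamma(D)\Gamma(E)$ except possibly for \eqref{eq:bad2}. This proves (b).

For (c), the roots $\sigma^\pm$ give
\[
P^-+C_2\les P^++C_3,\qquad P^++C_2+A\les P^-+C_3.
\]
Using (b) twice we obtain $\Pi(P^\pm+2C_3)\supset\Gamma(P^\pm)\,\Gamma(C_2)^2\,\Gamma(A)$. Since $C_1\les C_2$ and $C_1\les A$, the space $\Gamma(C_2)^2\,\Gamma(A)$ contains both modules $V_F$ of \eqref{eq:bad2}.
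\end{proof}

\section{Projective normality}\label{s:5}

\begin{theorem}\label{teo:ample}
Let $X$ be a wonderful variety with reductive generic stabilizer, and let $M=\sum m_DD$ be ample. Then the multiplication
\[
\bigotimes_{D\in\Delta}\Gamma(X,\mathcal L_D)^{\otimes m_D}\longrightarrow\Gamma(X,\mathcal L_M)
\]
is surjective. Consequently $m_{\mathcal L,\mathcal L'}$ is surjective whenever $\mathcal L,\mathcal L'$ are globally generated and $\mathcal L\otimes\mathcal L'$ is ample, and every ample line bundle embeds $X$ as a projectively normal variety.
\end{theorem}

\begin{proof}
The assertion is compatible with products, so we may assume that $X$ is in the list of Section~\ref{s:2}. An ample class contains every color. Hence $\Gamma(M)=\Pi(M)$ by Propositions~\ref{prop:easy}, \ref{prop:orth} and~\ref{prop:sp} in the cases 1--8, and by repeated use of Proposition~\ref{prop:tail} in the case 9. In particular the normal ring $\bigoplus_{k\geq0}\Gamma(kM)$ is generated in degree one.
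\end{proof}

\begin{theorem}\label{teo:nef}
Let $X$ be a wonderful variety with reductive generic stabilizer. Then $m_{\mathcal L,\mathcal L'}$ is surjective for all globally generated $\mathcal L,\mathcal L'$ if and only if $X$ has no direct factor of the following types:
\begin{itemize}
\item[(i)] $(\fso_{2m+1},\fgl_m)$ with $m\geq4$ and self-normalizing generic stabilizer;
\item[(ii)] $(\fso_{m+1}\oplus\fso_m,\fso_m)$ with $m\geq4$;
\item[(iii)] $(\fsp_{2n}\oplus\fsp_4,\fsp_{2n-4}\oplus\fsp_4)$ with $n\geq3$;
\item[(iv)] $(\fsp_{2p}\oplus\fsp_4\oplus\fsp_{2q},\ \fsp_{2p-2}\oplus\fsl_2\oplus\fsl_2\oplus\fsp_{2q-2})$ with $p\geq2$, $q\geq1$.
\end{itemize}
\end{theorem}

\begin{proof}
Among the pairs (i)--(iii), only $(\fso_5\oplus\fso_4,\fso_4)$ has a simple factor $\fsl_2$ in $\mathfrak g$, and the construction of the case 9 turns it into (iv). So the condition is sufficient, by Propositions~\ref{prop:easy}, \ref{prop:orth} and~\ref{prop:tail}.

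Conversely, the varieties (i) have the case 6 with $m=4$ as a localization. The varieties (ii)--(iv) have the case 7 with $m=4$ as a localization; for (iii), localize at $\{\alpha_1,\alpha_3,\alpha_1',\alpha_2'\}$. By Lemma~\ref{lem:loc} it is enough to consider these two varieties. On both of them $\Gamma(C_2)=V_{C_2}$, while
\[
2C_2-C_1=\varepsilon_1+2\varepsilon_2\in\mN\Sigma,
\]
so that $V_{C_1}\subset\Gamma(2C_2)$. However, $V_{C_1}$ does not occur in $V_{C_2}\otimes V_{C_2}$. In the case 6, which is the example of \cite[Section~9]{BGM}, the $\fso_9$-module $\mC^9$ does not occur in $\Lambda^2\mC^9\otimes\Lambda^2\mC^9$. In the case 7 we have $V_{C_1}=\mC^5$ and $V_{C_2}=\mC^5\otimes\mC^4$, and the $\fso_5$-module $\mC^5$ does not occur in $\mC^5\otimes\mC^5$.
\end{proof}

\begin{remark}
Let $Gv$ be a spherical orbit whose closure is a multicone in a direct sum of simple modules, and suppose that $\mathrm N_G(G_v)$ is reductive. If the wonderful compactification of $G/\mathrm N_G(G_v)$ has no factor of the types (i)--(iv), Theorem~\ref{teo:nef} supplies the surjectivity assumed in the normality criterion \cite[Theorem~1.2]{BG1}. Thus $\overline{Gv}$ is normal if and only if the classes in $\mN\Delta$ attached to the non-zero components of $v$ are minimal for $\les$.
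\end{remark}

\end{document}
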